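\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\tC}{\widetilde C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]

\title{Cyclic Pryms in Genus Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the general fibre of the Prym map for \'etale cyclic covers
of degree $d\geq 3$ of curves of genus three. It is one point for
$d\geq 5$ and two points for $d=4$. So a conjecture of Bor\'owka,
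Naranjo, Ortega and Shatsila holds with exactly one exception. For $d=3$
the fibre is an open part of the $40$-nodal canonical image of a Schoen
surface.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

This note is about the question of how far a general cyclic cover of a
curve of genus three is determined by its Prym variety.

Let $\pi:\tC\to C$ be a connected \'etale cyclic cover of degree $d$ of a
curve of genus $g$, and let $\sigma$ generate its deck group. The Prym
variety of the cover is
$$P=P(\tC/C)=(1-\sigma)J\tC .$$
The Jacobian $J\tC$ induces on it a polarization $\Xi$ of type
$(1,\dots,1,d,\dots,d)$, where $d$ occurs $g-1$ times. This defines the
Prym map
$$\cP_g[d]:\ (\tC\to C)\ \mapsto\ (P,\Xi)$$
on the moduli space of such covers, an irreducible variety of dimension
$3g-3$.

For $d=2$ the fibres in low genus are classical [DS, D]. For $d\geq 3$
the map is generically injective if $g\geq 7$, by a recent theorem of
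Bor\'owka and Shatsila [BS]. In small genus there are exceptions:
$\cP_4[3]$ has degree $16$ [F] and $\cP_2[7]$ has degree $10$ [LO2].
Bor\'owka, Naranjo, Ortega and Shatsila [BNOS] show that $\cP_3[d]$ is
generically finite if and only if $d\geq 4$. They conjecture that it is
then generically injective. The general fibre of $\cP_3[3]$ is a surface,
and we know of no description of it. Here we find the following general
fibres of $\cP_3[d]$ (theorems \ref{five}, \ref{four} and \ref{three}):
$$\begin{array}{c|c|c|c}
d & 3 & 4 & \geq 5\\ \hline
\mbox{fibre} & \mbox{open part of }X_{40} & \mbox{two points} & \mbox{one point}
\end{array}$$
So the conjecture is true for $d\geq 5$ and false for $d=4$. The surface
$X_{40}\subset\PP^4$ is a complete intersection of a quadric with the
Igusa quartic and has $40$ nodes. Its double cover branched at the nodes
is one of the surfaces with $K^2=16$, $p_g=5$, $q=4$ found by Schoen [S],
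see also [CMR, RRS]. The Albanese variety of this double cover turns out
to be $P$ itself.

As in [DS, F, LO2], we control the general fibre by studying one special
fibre completely. For $d\geq 4$ we take the fibre through a cover of a
hyperelliptic curve. Such covers were studied by means of their dihedral
symmetry in [O, NOPS, Sh, BNOS], and the last three papers contain
injectivity theorems for the Prym map restricted to them. What we add is
a short reconstruction argument that works for all $d\geq 5$, and the
passage from the hyperelliptic locus to the whole moduli space. The second
cover for $d=4$ comes from Donagi's involution on double covers of curves
of genus five [D]. For $d=3$ we show that one special fibre is the
reducible surface from which Schoen starts.

\medskip
{\em Conventions:} We work over $\C$. From now on $g=3$ and $d\geq 3$.
``Very general'' means outside countably many proper closed analytic
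subsets. We write $P(C,\eta)$ for the Prym variety of the cover defined by
a torsion point $\eta\in JC$. Standard facts on abelian varieties are taken
from [BL].

\section{Hyperelliptic covers}

\subsection{The deck group}

If $C$ is hyperelliptic, its involution lifts to an involution $j$ of
$\tC$ with $j\sigma j=\sigma^{-1}$, and $\tC\to\PP^1$ is a dihedral cover.
Denote by $\Aut_0(P)$ the group of automorphisms of $(P,\Xi)$ that act
trivially on the kernel of the polarization. The next lemma is
[BNOS, prop.~2.1] for hyperelliptic $C$, see [BS] for other curves. We
repeat the short proof.

\begin{lemm}\label{deck}
$\Aut_0(P)$ is the dihedral group $\langle\sigma,-j\rangle$ if $C$ is
hyperelliptic, and it is $\langle\sigma\rangle$ otherwise.
\end{lemm}

Proof. The kernel of the polarization is $P\cap\pi^*JC$. So $\Aut_0(P)$ is
the group of polarized automorphisms of $J\tC$ that are the identity on
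$\pi^*JC$. By Torelli's theorem such an automorphism is $\pm h$ with
$h\in\Aut(\tC)$. Since $h$ acts by a sign on $\pi^*H^0(K_C)$, it is a deck
transformation of $\tC$ over the canonical image of $C$. Conversely
$\sigma$ and $-j$ are the identity on $\pi^*JC$. \qed

Let $\RR$ be the moduli space of {\em marked} covers $(\tC,\sigma)$, or of
pairs $(C,\eta)$ with $\eta\in JC$ of order $d$. It is irreducible of
dimension six. We have a map
$$p:\RR\to\cA$$
to the moduli space of triples $(P,\Xi,\sigma)$. By lemma \ref{deck} the
pair $(P,\Xi)$ determines the group $\langle\sigma\rangle$. So each fibre
of $\cP_3[d]$ is the image of a fibre of $p$.

\subsection{Periods}

For a $d$-th root of unity $\zeta\neq1$ let $V_\zeta\subset H^0(K_{\tC})$
be the corresponding eigenspace of $\sigma$. These are the two-dimensional
spaces $H^0(K_C+k\eta)$, $0<k<d$. Locally $\cA$ is the quotient by
$\Aut(P,\Xi,\sigma)$ of a product of period domains $B_\zeta$, one for each
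pair $\{\zeta,\bar\zeta\}$. The cotangent space of $B_\zeta$ is
$V_\zeta\otimes V_{\bar\zeta}$ for $\zeta\neq-1$, and $S^2V_{-1}$ for
$\zeta=-1$. On the deformation space $U$ of $C$ the map $p$ has components
$p_\zeta:U\to B_\zeta$. Their codifferentials are the multiplication maps
to $H^0(2K_C)$, cf.~[LO1].

\begin{lemm}\label{comp}
The hyperelliptic locus in $\RR$ has a connected component $H$ such that

\noindent
{\bf a)} $\eta\notin C-C$ for general $(C,\eta)\in H$;

\noindent
{\bf b)} if $d$ is even, $\frac d2\eta$ is given by a partition of the eight
Weierstrass points into two sets of four.
\end{lemm}

Proof. Take a chain of elliptic curves $E_1,E_2,E_3$, where the two nodes
on $E_2$ differ by a point $\tau$ of order two. It has a hyperelliptic
smoothing. The Jacobians form an abelian scheme with special fibre
$E_1\times E_2\times E_3$, and $C-C$ specializes into
$$\{a_1=0\}\cup\{a_2=\tau\}\cup\{a_3=0\}.$$
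There is a point $\eta$ of order $d$ outside this set. For even $d$ we may
even prescribe $\frac d2\eta\neq0$. Indeed, choose one coordinate of order
$d$; for each of the other two there are $(d/2)^2\geq4$ choices. Now
spread $\eta$ to the nearby fibres. \qed

We fix such a component $H$. It is irreducible of dimension five. For even
$d$ consider the double cover of $C$ defined by $\frac d2\eta$. By b) its
quotients by the two lifts of the hyperelliptic involution are elliptic
curves, and its Prym variety is their product [M, \S7].

\begin{lemm}\label{rank}
{\bf a)} Along $H$ each $p_\zeta$ has rank $\leq3$, and $p_{-1}$ has rank
$\leq 2$.

\noindent
{\bf b)} Let $V_\zeta=H^0(K_C+\eta)$. At a general point of $H$ the map
$p_\zeta:U\to B_\zeta$ has rank four, and the kernel of its differential is
tangent to $H$.
\end{lemm}

Proof. a) Let $\zeta\neq-1$ and let $\alpha,\beta$ be a basis of $V_\zeta$.
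The tensor $\alpha\otimes j^*\beta-\beta\otimes j^*\alpha$ is mapped to an
anti-invariant quadratic differential, and these are conormal to $H$. For
$\zeta=-1$ note that a product of two elliptic curves has two moduli.

b) By lemma \ref{comp} a) the pencil $|K_C+\eta|$ has no base point. So the
kernel of the multiplication map is $H^0(-2\eta)=0$. The second assertion
follows from a) by counting dimensions. \qed

\subsection{A bound for the degree}

\begin{prop}\label{bound}
Assume that the fibre of $p$ through a general point of $H$ consists of at
most $k$ points, all of them in $H$. Then $p$ is generically finite of
degree $\leq k$ onto its image.
\end{prop}

Proof. The assumption implies $\dim p(H)=5$. Let $\overline\RR$ be the
normalization in $\RR$ of the moduli space of stable curves of genus three.
By Borel's extension theorem [Bo], $p$ extends to a morphism from
$\overline\RR$ to the Baily--Borel compactification of $\cA$. Let
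$y\in p(H)$ be very general. As $\overline\RR$ is compact, it suffices to
prove the following two statements.

\smallskip
{\em Step 1: No boundary point of $\overline\RR$ is mapped to $y$.}

Otherwise the image of some boundary divisor $\Delta$ contains $p(H)$, and
so equals its closure. Then the limit Prym variety at a general point of
$\Delta$ is an abelian variety. It has five moduli, and the bounds of lemma
\ref{rank} a) hold along $\Delta$. Its rational Hodge structure is the
non-invariant part of $H^1$ of the normalized limit cover. The base curve
has a single node, and there are three cases.

1) The cover is unramified over the node. This always holds if the base
curve is reducible. Then the Hodge structure depends, up to finitely many
choices, only on the normalization of the base curve. So it has at most
four moduli.

In the other cases the normalization is a curve $D$ of genus two, with two
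very general points $x_1,x_2$ over the node. Suppose that the local system
belonging to $\zeta$ is ramified there. Then
$$V_\zeta=H^0(K_D+\delta),\qquad V_{\bar\zeta}=H^0(K_D+x_1+x_2-\delta),$$
where $\delta=ax_1+(1-a)x_2$ in $\operatorname{Pic}(D)\otimes\Q$, with
$0<a<1$, and the local monodromies are $e^{\pm2\pi ia}$. The codifferential
of $p_\zeta$ along $\Delta$ is multiplication into $H^0(2K_D+x_1+x_2)$.

2) For some $\zeta$ we have $a\neq\frac12$. If both pencils had a base
point, then $\delta$ and $x_1+x_2-\delta$ would be effective. Then
$\delta=x_1$ or $\delta=x_2$, and $x_1-x_2$ would be torsion. So one of the
pencils is free, and the kernel of the multiplication is
$H^0(\pm(x_1+x_2-2\delta))$. This space vanishes, again because $x_1-x_2$
is not torsion. So $p_\zeta$ has rank four along $\Delta$.

3) The monodromy at the node has order two. Then $d$ is even, and we look
at $\zeta=-1$. If this local system is ramified, $p_{-1}$ has rank three,
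since multiplication is injective on $S^2H^0(K_D+\delta)$. If it is
unramified, it must be trivial on $D$, for otherwise its $H^1$ has
dimension two instead of four. Then $p_{-1}$ is the period map of $D$, and
again has rank three.

Each case gives a contradiction.

\smallskip
{\em Step 2: Near each $h\in p^{-1}(y)$ the map $p$ is injective outside a
proper analytic subset.}

The point $h$ is very general in $H$, so $dp$ is injective on $T_hH$. By
lemma \ref{rank} b) it is injective on $T_hU$. So $U$ is embedded in the
product of period domains. It remains to show that an element $g$ of the
finite group $\Aut(P,\Xi,\sigma)$ that preserves the germ $U$ acts
trivially on it.

Since $h$ is very general, $g$ fixes the germ of $H$ pointwise. Take
$\zeta$ as in lemma \ref{rank} b). On the tangent space of $B_\zeta$ the
element $g$ is a tensor product, with eigenvalues $\lambda_r\mu_s$,
$r,s=1,2$. It fixes the three-dimensional image of $T_hH$. So three of
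these eigenvalues are $1$, and then so is the fourth. By lemma \ref{rank}
b) the line $T_hU/T_hH$ is a quotient of this tangent space. Hence $g$ is
trivial on $T_hU$, and therefore on $U$. \qed

\subsection{The cases $d\geq5$}\label{corr}

Let $(\tC,\sigma)\in H$ and let $q:\tC\to C_0=\tC/j$ be the quotient map.
The eigenspaces of $\sigma$ on $H^1(P,\C)$ have dimension four. The
involution $j$ interchanges those for $\zeta$ and $\bar\zeta$, and for
$\zeta=-1$ it fixes a subspace of dimension two. So $C_0$ has genus $d-1$,
and $q$ has eight ramification points. In particular $q^*$ identifies
$JC_0$ with $(1+j)P$, and $\Xi$ induces on it twice the principal
polarization.

Since $\sigma^{-1}j\sigma\neq j$, the map $(q,q\sigma)$ is birational onto
an irreducible curve
$$T\subset C_0\times C_0$$
of bidegree $(2,2)$. As a correspondence, $T$ induces the endomorphism
$q_*\sigma q^*$ of $JC_0$. This is the restriction of $\sigma+\sigma^{-1}$
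to $JC_0\subset P$, so it is self-adjoint. The formula for the
self-intersection of a correspondence gives
\begin{equation}\label{square}
T^2=8-\operatorname{tr}\bigl((\sigma+\sigma^{-1})^2\,|\,H^1(C_0)\bigr)
=8-2\sum_{\zeta\neq1}(\zeta+\bar\zeta)^2=16-4d .
\end{equation}

Now let $(\tC',\sigma')$ be any marked cover with an isomorphism
$(P,\Xi,\sigma)\simeq(P',\Xi',\sigma')$. By lemma \ref{deck} the curve $C'$
is hyperelliptic, and $j$ corresponds to a lift $j'$ of its involution. The
quotient $C_0'=\tC'/j'$ has genus $d-1$ too, so $q'$ is ramified. We get a
polarized isomorphism $JC_0\simeq JC_0'$. Up to sign it comes from an
isomorphism of curves, by which we identify $C_0'$ with $C_0$.

\begin{lemm}\label{same}
The curves $T,T'\subset C_0\times C_0$ are numerically equivalent. If
$T=T'$, the two marked covers are isomorphic.
\end{lemm}

Proof. Both curves have the same bidegree and induce the same endomorphism.
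This proves the first assertion. If $T=T'$, we may identify the
normalizations $\tC$ and $\tC'$ in such a way that $q=q'$ and
$q\sigma=q\sigma'$. Then $\sigma'$ is $\sigma$ or $j\sigma$. But $j\sigma$
has order two. \qed

For $d\geq5$ formula (\ref{square}) gives $T\cdot T'<0$, hence $T=T'$. So
proposition \ref{bound} applies with $k=1$, and we have proved:

\begin{theo}\label{five}
For $d\geq5$ the Prym map $\cP_3[d]$ is generically injective.
\end{theo}

\section{Degree four}

Now let $d=4$. The curve $N=\tC/\sigma^2$ has genus five and carries a free
involution $\iota$ with quotient $C$. The cover $\tC\to N$ is defined by the
pull-back $\mu\in JN[2]$ of $\eta$. We put
$$P^+=P(N/C),\qquad P^-=P(\tC/N).$$
These are principally polarized, of dimensions two and four. The norm of
$\mu$ is $2\eta\neq0$, so $\mu\notin P^+$, and pull-back embeds $P^+$ in
$P$.

\subsection{At most two covers}

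\begin{prop}\label{two}
The degree of $\cP_3[4]$ is at most two.
\end{prop}

Proof. We keep the notation of section \ref{corr}. Here $P^+=E_1\times E_2$
with
$$E_1=\tC/\langle j,\sigma^2\rangle,\qquad
E_2=\tC/\langle j\sigma,\sigma^2\rangle .$$
The double cover $\rho:C_0\to E_1$ has four ramification points $r_i$. Put
$b_i=\rho(r_i)$, and let $e\in\operatorname{Pic}^2(E_1)$ be the class of the
map $E_1\to\PP^1$. The images of the $b_i$ in $\PP^1$ are the four branch
points of $E_2\to\PP^1$. Let $c_i\in E_2$ be the points over them.

The curve $T$ is the fibre over $e$ of
$$\rho+\rho:\ C_0\times C_0\to\operatorname{Pic}^2(E_1).$$
For the second cover $\tC'$ the map $\rho$ is the same, since $\sigma^2$
and $\sigma'^2$ agree on $JC_0$. So $T'$ is the fibre over some class $e'$,
and by lemma \ref{same} this class determines the marked cover. Conversely,
each fibre over a class different from all $b_i+b_k$ is smooth. On it
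$(x,y)\mapsto(y,\bar x)$ generates a free action of $\Z/4$ with
hyperelliptic quotient; the bar denotes the involution of $\rho$. These
marked covers form a connected family, so $(\tC',\sigma')\in H$.

The fibre of $\tC\to E_2$ over $c_i$ is $(1+\sigma)q^*r_i$. So in $P$ we
have
$$c_i-c_k=(1+\sigma)q^*(r_i-r_k).$$
The isomorphism $P\simeq P'$ maps $E_2=(1-j)(1+\sigma^2)P$ onto $E_2'$. By
the last formula it respects the labels of the two-torsion points
$c_i-c_k$. Hence the ordered images of $b_1,\dots,b_4$ under $|e|$ and
$|e'|$ have the same cross-ratio.

Let $\vartheta$ be the odd theta function of $E_1$. For a basis $s_0,s_1$
of $H^0(e)$ the determinant $s_0(a)s_1(b)-s_1(a)s_0(b)$ is a multiple of
$\vartheta(a-b)\,\vartheta(a+b-e)$. So up to a constant the cross-ratio is
$$\frac{\vartheta(b_1+b_2-e)\,\vartheta(b_3+b_4-e)}
       {\vartheta(b_1+b_3-e)\,\vartheta(b_2+b_4-e)} .$$
This is an elliptic function of $e$ of degree two. So there are at most two
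classes $e'$, and proposition \ref{bound} applies with $k=2$. \qed

\subsection{The second cover}\label{second}

We use the following known facts.

\begin{itemize}
\item[(A)] [B2, ch.~VI], [M]. The nets of quadrics in $\PP^4$ with a given
smooth discriminant quintic $Q$ correspond to the points $\eps\in JQ[2]$
with $h^0(\OO_Q(1)\otimes\eps)=0$. The point $\eps$ defines the double cover
of $Q$ by the rulings of the singular quadrics. The base curve $N_\eps$ is
smooth of genus five, and $JN_\eps\simeq P(Q,\eps)$. In particular
$JN_\eps[2]=\eps^\perp/\langle\eps\rangle$.

\item[(B)] [D, \S5]. If $\eps\neq\eps'$ are two such points, orthogonal for
the Weil pairing, then $P(N_\eps,\eps')\simeq P(N_{\eps'},\eps)$ as
principally polarized abelian varieties. (This says that Donagi's
involution commutes with the Prym map. It extends from general to all
smooth $Q$ by continuity.)

\item[(C)] [Br]. A general \'etale double cover $N\to C$ in genus three is
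the base curve of a net $M_3\oplus M_2$, where $M_k$ is a symmetric
$k\times k$ matrix of linear forms on $\PP^2$, and
$\iota=\operatorname{diag}(1,1,1,-1,-1)$. The curves $Q_k:\det M_k=0$ are a
smooth cubic and a smooth conic meeting in six points. The Prym variety
$P(N/C)$ is the Jacobian of the double cover $X\to Q_2$ branched at these
six points.
\end{itemize}

The symmetric determinantal representations of $Q_3$ correspond to the
three points $\alpha\neq0$ of $JQ_3[2]$. So we may write
$N=N(Q_3,Q_2,\alpha)$. A general quintic $Q_3\cup Q_2$ has no automorphism.
Therefore the three curves $N(Q_3,Q_2,\alpha)$ are pairwise non-isomorphic.
For the same reason an automorphism of $N$ fixes the vertices of all
quadrics of rank four in the net. So it is scalar on both blocks, and
$\Aut(N)=\{1,\iota\}$.

Let $(C,\eta)$ be very general. By lemma \ref{rank} b), $P^-$ is then a very
general abelian fourfold of Weil type. So it is simple, with endomorphism
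ring $\Z[\sigma]\simeq\Z[i]$, see [vG]. We construct a second cover in five
steps.

\smallskip
1) For a general $3\times2$ matrix $R$ of linear forms consider the nets
$$\begin{pmatrix}M_3&sR\\ sR^t&M_2\end{pmatrix}$$
with base curves $N_s$. The discriminant $Q(t)$ depends only on $t=s^2$. At
a node of $Q(0)=Q_3\cup Q_2$ the $t$-derivative of its equation is a
non-zero multiple of $(u^tRw)^2$, where $u,w$ span the kernels of
$M_3,M_2$. So the family $Q(t)$ has smooth total space near $t=0$. Between
the six vanishing cycles $v_k\in JQ(t)[2]$ the only relation is
$\sum v_k=0$. The monodromy is
$$m(x)=x+\sum_k\langle x,v_k\rangle v_k .$$

Suppose $\langle x,v_k\rangle=1$ for all $k$. Then the double cover defined
by $x$ tends to an admissible cover of $Q(0)$ in the sense of [B1], and the
Prym varieties converge to that of the limit. Over $Q_2$ the limit cover is
$X$. Over $Q_3$ it is branched at the six nodes, so it is given by a square
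root
$$\OO_{Q_3}(1)\otimes\alpha(x),\qquad \alpha(x)\in JQ_3[2],$$
of $\OO_{Q_3}(2)$.

This applies to the class $\eps$ of our net. Indeed, over one component of
$Q(0)$ the rulings are separated by the square root of a submaximal
principal minor of its own block times the determinant of the other block.
The minor cuts out twice a divisor, which on $Q_3$ belongs to
$|\OO(1)\otimes\alpha|$. So $\langle\eps,v_k\rangle=1$ for all $k$, and
$\alpha(\eps)=\alpha$. It follows that for each $\alpha\neq0$ the admissible
cover with invariant $\alpha$ has Prym variety $JN(Q_3,Q_2,\alpha)$.

\smallskip
2) Since $\iota$ maps $N_s$ to $N_{-s}$, the monodromy $m$ acts on
$JN[2]=\eps^\perp/\langle\eps\rangle$ as $\iota$. So it fixes $\mu$. For a
lift $\eps'\in\eps^\perp$ of $\mu$ the difference $m(\eps')-\eps'$ is
therefore $0$ or $\eps$. It is orthogonal to the $v_k$, so it is $0$. This
means that all the numbers $\langle\eps',v_k\rangle$ are equal. We choose
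the lift for which they are $1$, and put $\alpha'=\alpha(\eps')$. This does
not depend on $R$, because the matrices $R$ allowed in 1) form a connected
set.

\smallskip
3) We claim that $\alpha'\neq0,\alpha$. Two classes $\eps'$ with the same
$\alpha'$ differ by one of the $32$ elements in the span of the $v_k$. Only
$16$ of these are orthogonal to $\eps$. So at most $16$ points $\mu$ give
the same $\alpha'$. On the other hand $32$ points $\mu\in JN[2]$ define
cyclic covers of $C$ of degree four. As $\RR$ is irreducible, they are
permuted transitively when $N\to C$ varies. So if $\alpha'=0$ or
$\alpha'=\alpha$ held for one of them, the same equation would hold for all
$32$.

\smallskip
4) On the limit of the cover defined by $\eps'$, the pull-back of $\OO(1)$
has no anti-invariant section. For on the two components these sections are
$H^0(Q_3,\alpha')=0$ and $H^0(\PP^1,\OO(-1))=0$. By semicontinuity
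$h^0(\OO_{Q(t)}(1)\otimes\eps')=0$, and (B) applies to $\eps,\eps'$. For
$t\to0$ the curves $N_{\eps'}$ tend to
$$N'=N(Q_3,Q_2,\alpha'),$$
by 1) and Torelli's theorem. The class of $\eps$ tends to a point
$\mu'\neq0$ of $JN'[2]$, and we obtain
$$P(N',\mu')\simeq P(N,\mu)=P^- .$$

\smallskip
5) Each vanishing cycle has connected preimage in the cover defined by
$\eps'$. So the monodromy lifts to this cover as the identity over one
component of $Q(0)$ and as the deck involution over the other. It induces a
polarized automorphism $\neq\pm1$ of $JN'$, which must be $\pm\iota'$.
Since $m(\eps)=\eps$, the point $\mu'$ is fixed by $\iota'$. So the double
cover $\tC'\to N'$ defined by $\mu'$ is an \'etale Galois cover of
$C'=N'/\iota'$. If its group were $(\Z/2)^2$, then $P(N',\mu')$ would be
isogenous to a product of two surfaces. But $P^-$ is simple. So the group
is cyclic.

\smallskip
The cover $\tC'\to C'$ does not depend on $R$, for the same reason as in
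2). So the construction gives a rational map from the moduli space of
covers to itself. By 3) the curves $N$ and $N'$ are not isomorphic. By (C)
and 4) there are polarized isomorphisms
$$P^+\simeq P'^+,\qquad P^-\simeq P'^- .$$

\subsection{Gluing}

The subvarieties $P^+,P^-\subset P$ are orthogonal, and $\Xi$ induces on
them four times, resp.\ twice the principal polarization. So the addition
$P^+\times P^-\to P$ has degree $4^2\cdot2^4/4^2=16$. We have $\sigma=-1$ on
$P^+$ and $\sigma^2=-1$ on $P^-$. So the group $P^+\cap P^-$ of order $16$
lies in $P^+[2]$ and in the fixed group $(P^-)^\sigma$. Both have order
$16$. Thus $(P,\Xi)$ is obtained from $P^+\times P^-$ by gluing along an
isomorphism
$$\varphi:P^+[2]\to(P^-)^\sigma .$$

The two isomorphisms at the end of section \ref{second} are unique up to
$\pm1$, resp.\ up to powers of $\sigma$. The second one takes $\sigma$ to
$\sigma'^{\pm1}$. So they identify $P^+[2]$ with $P'^+[2]$ and
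$(P^-)^\sigma$ with $(P'^-)^{\sigma'}$ canonically. Therefore
$\varphi^{-1}\varphi'$ is an automorphism of the local system $P^+[2]$ on a
Zariski-open part of $\RR$. The monodromy group of
$P^+[2]=(2\eta)^\perp/\langle2\eta\rangle$ is $Sp_4(\F_2)$, and its
centralizer in $GL_4(\F_2)$ is trivial. Hence $\varphi=\varphi'$ and
$(P,\Xi)\simeq(P',\Xi')$. Together with proposition \ref{two} this gives:

\begin{theo}\label{four}
The Prym map $\cP_3[4]$ has degree two onto its image.
\end{theo}

\section{Degree three}

Let $D$ be a curve of genus two and $J$ its Jacobian. Let $V$ be the surface
obtained by gluing $D\times D$ and $J$ transversally along the diagonal and
$D\subset J$. We use these results:

\begin{itemize}
\item[(D)] [S]. The deformations of $V$ are unobstructed. The smooth ones,
the {\em Schoen surfaces}, form an irreducible family with four moduli. They
have $K^2=16$, $p_g=5$, $q=4$.

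\item[(E)] [CMR]. On a general Schoen surface the map
$\Lambda^2H^0(\Omega^1)\to H^0(K)$ is onto. The canonical map is finite of
degree two onto a complete intersection $X_{40}\subset\PP^4$ of a quadric
and a quartic with $40$ nodes, and it is branched at the nodes. By [RRS] one
may take the Igusa quartic.
\end{itemize}

\subsection{Invariant curves}

Let $(P,\Xi,\sigma)$ be an abelian fourfold of type $(1,1,3,3)$ with a
polarized automorphism satisfying $1+\sigma+\sigma^2=0$. Let
$G\simeq(\Z/3)^4$ be the fixed group of $\sigma$. Let
$\Xi^\vee\in\Lambda^2H_1(P,\Q)=H_2(P,\Q)$ be the bivector dual to the
polarization, and put $\gamma=3\,\Xi^\vee$.

\begin{lemm}\label{abel}
There is a natural bijection between
\begin{itemize}
\item marked triple covers of curves of genus three, together with an
isomorphism of their Prym triple with $(P,\Xi,\sigma)$, and
\item smooth $\sigma$-invariant curves $\Gamma\subset P$ of genus seven and
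class $\gamma$ on which $\sigma$ acts freely, modulo translation by $G$.
\end{itemize}
\end{lemm}

Proof. For a cover consider the map $x\mapsto(1-\sigma)(x-x_0)+a$ from $\tC$
to $P$. It is equivariant for a suitable $a$, which is unique modulo $G$.
The curve $\tC$ is not hyperelliptic, since an automorphism of order three
of a hyperelliptic curve has a fixed point. So $x+\sigma y\sim y+\sigma x$
implies $x=y$, and $x,\sigma x$ have different canonical images. This shows
that the map is an embedding. The class of a curve in its Jacobian is dual
to the principal polarization, and $1-\sigma$ multiplies $\Xi$ by three. So
the image has class $\gamma$.

Conversely let $\Gamma$ be given. The map $J\Gamma\to P$ kills the image of
$1+\sigma+\sigma^2$, which is the kernel of $1-\sigma$. So it equals
$f\circ(1-\sigma)$ for a unique equivariant homomorphism $f$ from the Prym
variety of $\Gamma$ to $P$. The equation $[\Gamma]=\gamma$ says that $f$
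respects the polarizations. They have the same type, so $f$ is an
isomorphism. The two constructions are inverse to each other. \qed

\subsection{The special fibre}

Assume $\operatorname{End}(J)=\Z$, and embed $D$ in $J$ by a Weierstrass
point, so that $D=-D$. We put
$$P_0=\{(a_1,a_2,a_3)\in J^3:\ a_1+a_2+a_3=0\},\qquad
\sigma(a_1,a_2,a_3)=(a_3,a_1,a_2).$$
The product polarization induces on $P_0$ a polarization $\Xi$ of type
$(1,1,3,3)$. Let $u_i:P_0\to J$ be the projections. There are two families
of invariant curves.

\smallskip
{\em Triangles.} Let $S$ be the smooth connected surface
$$S=\{s=(x,y,c)\in D\times D\times J:\ 3c=x-y\}.$$
For $s\in S$ put
$$Z_s=\{(c+z-x,\ c+y-z,\ c):\ z\in D\},\qquad
\Delta_s=Z_s\cup\sigma Z_s\cup\sigma^2Z_s .$$
By comparing coordinates one sees that the $Z_s$ are exactly those
translates $Z$ of the curve $\{(z,-z,0)\}$ that meet $\sigma Z$. The curve
$Z_s$ meets $\sigma Z_s$ at $z=x$ and $\sigma^2Z_s$ at $z=y$. If
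$\xi,\upsilon\in T_0J$ are tangent to $D$ at $x,y$, the two branches at these
points have the tangents
\begin{equation}\label{planes}
(\xi,-\xi,0),\ (0,\upsilon,-\upsilon)\qquad\mbox{and}\qquad
(\upsilon,-\upsilon,0),\ (-\xi,0,\xi).
\end{equation}
So for $x\neq y$ the curve $\Delta_s$ has three nodes. For $x=y$ it has one
point with three smooth branches, whose tangents are distinct and coplanar.
Such a singularity is a plane triple point, since the local ring of a
general plane projection already contains all functions vanishing to second
order on each branch. In both cases $\chi(\OO_{\Delta_s})=-6$. The squares
of the three vectors $\sigma^i(1,-1,0)$ add up to three times the dual of the
standard form on the plane they span. So $[\Delta_s]=\gamma$.

\smallskip
{\em Complete intersections.} For $t\in J$ put
$$\Gamma_t=\{a\in P_0:\ a_1,a_2,a_3\in D+t\}.$$
This is a translate of the fibre over $-3t$ of the sum map $D^3\to J$. The
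latter factors through the $\PP^1$-bundle $D^{(3)}\to J$. A general member
of each pencil of degree three on $D$ is reduced. So the $\Gamma_t$ form a
flat family of reduced curves. Its total space is \'etale over $D^3$, hence
smooth. For general $t$ the curve $\Gamma_t$ is smooth and contains no fixed
point of $\sigma$.

The pencil has a base point if and only if $x=-3t$ lies on $D$. In this case
$$\Gamma_t=\Delta_{(x,-x,t+x)} .$$
So all $\Gamma_t$ are connected, of class $\gamma$, and have $\chi(\OO)=-6$.
If the pencil is free, no component of $\Gamma_t$ is contracted by $u_3$,
and $\Gamma_t$ is not a triangle.

\begin{lemm}\label{all}
Each $\sigma$-invariant one-dimensional subscheme $\Gamma\subset P_0$ with
$[\Gamma]=\gamma$ and $\chi(\OO_\Gamma)=-6$ is one of the curves $\Delta_s$
or $\Gamma_t$.
\end{lemm}

Proof. For an irreducible component $Z$ write $u_{i*}[Z]=d_i[D]$. At most
one $d_i$ vanishes. Summed over all components with their multiplicities,
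each $d_i$ gives $2$. An irreducible curve in $J$ of class $[D]$ is a
translate of $D$.

Suppose that some component $Z$ is not invariant. Its orbit contributes
$d_1+d_2+d_3\geq2$ to each sum. So the cycle of $\Gamma$ is
$Z+\sigma Z+\sigma^2Z$, and we may assume $(d_1,d_2,d_3)=(1,1,0)$. Then $Z$
is a translate of $\{(z,-z,0)\}$.

Suppose that all components are invariant. Then $d_1=d_2=d_3$ for each of
them. The value $1$ is impossible, because $D$ has no automorphism of order
three. So the cycle of $\Gamma$ is one reduced curve $Z$. Either $u_1$ maps
it birationally onto a curve of class $2[D]$, or $u_1(Z)=D+t$ for some $t$.
In the latter case $Z\subset\Gamma_t$ by invariance, so $Z=\Gamma_t$.

In all cases the cycle of $\Gamma$ is a reduced curve $\Gamma'$, and
$\chi(\OO_{\Gamma'})\leq\chi(\OO_\Gamma)=-6$. This excludes three disjoint
copies of $D$, where $\chi=-3$. It also excludes the birational case, where
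$\chi\geq-4$. So $\Gamma'$ is some $\Delta_s$ or $\Gamma_t$. Then the Euler
characteristics agree, and $\Gamma=\Gamma'$. \qed

Let $\widetilde V$ be the surface obtained by gluing $J$ and $S$
transversally along the curve $\{-3t\in D\}=\{y=-x\}$, as above. The group
$G\simeq J[3]$ acts freely on it by translating $t$ and $c$. The quotient is
$V$: use the maps $t\mapsto-3t$ and $(x,y,c)\mapsto(x,-y)$.

\subsection{Smoothing}

On $T_0P_0$ both eigenvalues of $\sigma$ have multiplicity two. So the
triple $(P_0,\Xi,\sigma)$ has a universal deformation $P_b$, $b\in B$, over a
ball of dimension four. Let $W\to B$ be the relative Hilbert scheme of
$\sigma$-invariant curves of class $\gamma$ with $\chi(\OO)=-6$. It is
projective over $B$. We shrink $B$ whenever necessary.

\begin{prop}\label{smooth}
$W$ is a connected manifold of dimension six.
\end{prop}

Proof. Let $\Gamma\in W_0$. By lemma \ref{all} the fibre $W_0$ is connected.
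So the non-trivial eigenspaces of $\sigma$ on $H^1(\OO_\Gamma)$ have total
dimension four, as they do for a general $\Gamma_t$. The map
$H^1(\OO_{P_0})\to H^1(\OO_\Gamma)$ is injective, since the bivector
$\gamma$ is non-degenerate. Hence the restriction
\begin{equation}\label{restr}
H^1(P_0,T_{P_0})^\sigma\to H^1(\Gamma,T_{P_0}|_\Gamma)^\sigma
\end{equation}
is bijective.

For the moment we allow all deformations of $(P_0,\sigma)$ as a complex
torus. Consider an equivariant deformation of $\Gamma\subset P_0$ over an
Artin ring, and a small extension of this ring. The torus lifts
equivariantly. So does the curve, being a reduced local complete
intersection. The obstruction to lifting the inclusion lies in the
right-hand side of (\ref{restr}). So it vanishes for exactly one lift of the
torus. The lifts of the inclusion then form an affine space over $T_0P_0$,
and exactly one of them is equivariant.

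So the deformation space of the pair is smooth, and its tangent vectors are
the equivariant first-order deformations of $\Gamma$. Over this reduced space
$\gamma$ is the class of a curve, so $\Xi$ remains a polarization. Hence the
space is the germ of $W$. At a general $\Gamma_t$ its dimension is
$\dim H^1(T_\Gamma)^\sigma=6$. \qed

Since $\dim W_0=2$, the map $W\to B$ is flat, and $W_0$ is a local complete
intersection.

\begin{prop}\label{central}
$W_0\simeq\widetilde V$ as schemes.
\end{prop}

Proof. {\em Step 1: $W_0$ is reduced.} It suffices to show that the tangent
space $H^0(N_\Gamma)^\sigma$ has dimension at most two at a general point of
each component.

For $\Gamma_t$ the normal bundle is $\bigoplus u_i^*K_D$, and $\sigma$
permutes the summands. The map $u_1$ is a double cover of $D+t$ with eight
branch points. So the tangent space is $H^0(u_1^*K_D)=H^0(K_D)$.

Let $\Gamma=\Delta_s$ with $y\neq\pm x$. An invariant normal field $\nu$ is
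determined by its restriction to $Z=Z_s$. This restriction is a section of
$N_Z$ with at most simple poles at the two nodes, with residues pointing
along the other branch. Contract it with any holomorphic $2$-form on $P_0$.
This gives a $1$-form on $Z$, whose two residues add up to zero. Now $\xi$
and $\upsilon$ are independent, so the two planes in (\ref{planes}) are
different. It follows that $\nu|_Z$ has no poles. The sequence
$0\to K_D\to N_Z\to\OO_Z^2\to0$ shows that each section of $N_Z$ comes from a
constant vector $v\in T_0P_0$. On $\sigma Z$ the field $\nu$ is given by
$\sigma v$. Both vectors must agree modulo the tangent plane at the node
$Z\cap\sigma Z$. As $1-\sigma$ is invertible, this leaves two dimensions for
$v$.

\smallskip
{\em Step 2: The map $\widetilde V\to W_0$.} All $\Delta_s$ are reduced and
have the same Hilbert polynomial. So a flat limit of such curves equals the
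limit triangle, which it contains. As $S$ is smooth, $s\mapsto\Delta_s$ is a
morphism. The maps $S\to W_0$ and $J\to W_0$ are injective immersions. For
$\Delta_s$ determines $Z_s$, the curve $\Gamma_t$ determines $D+t$, and
neither of these is preserved by a non-zero translation, even to first
order. We obtain a finite bijective morphism $\widetilde V\to W_0$.

At a general point of the double curve, some tangent vector of $J$ smooths
the nodes to first order, because the family $\Gamma_t$ has smooth total
space. Along $S$ the nodes persist. So the two tangent planes are different
there. Hence our morphism is an isomorphism outside a finite set. Since $W_0$
is Cohen--Macaulay, it is an isomorphism. \qed

The group $G$ acts freely on $W$, and $W/G\to B$ is a deformation of $V$
with smooth total space. So for general $b$
$$F_b=W_b/G$$
is smooth, and by (D) it is a Schoen surface.

\subsection{The general fibre}

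\begin{prop}\label{alb}
If $F_b$ is smooth, its Albanese variety is isomorphic to $P_b$. The
involution of $F_b$ induced by $-1\in\Aut(P_b)$ acts as $-1$ on
$H_1(F_b,\Q)$.
\end{prop}

Proof. Put $L=H_1(J,\Z)$ and $A=\{n\in\Z^3:\sum n_i=0\}$. Then
$H_1(P_b,\Z)=L\otimes A$ for all $b$. The specialization map
$$H_1(F_b,\Z)\to H_1(V,\Z)=H_1(D\times D,\Z)$$
is onto. Both sides have rank eight, so it is bijective modulo torsion. The
curve $Z_s$ is the translate of a fixed curve by $(c-x,c+y,c)$. This vector
identifies $H_1(D\times D,\Z)$ with $L\otimes A^*$, where
$A^*=(1-\sigma)^{-1}A$ is the dual lattice.

The universal curve defines a cylinder map $H_1(W_b,\Q)\to H_3(P_b,\Q)$. It
is $G$-invariant. So it gives a map $\Phi:H_1(F_b,\Q)\to H_3(P_b,\Q)$, a
morphism of Hodge structures up to twist. We can compute it on the triangles:
$$\Phi(v)=\sum_{i=0}^2\sigma^i(v\wedge[Z_s]),\qquad v\in L\otimes A^* .$$
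Write $(1,-1,0)=e_++e_-$ with eigenvectors $e_\pm$ of $\sigma$. Then for
$l\in L$
$$\Phi(l\otimes e_\pm)=3\,(l\wedge[D])\otimes e_\pm^3\ \in\
\Lambda^3(L\otimes\C e_\pm).$$
Let $w$ be the sum of the volume forms of $L\otimes e_+$ and $L\otimes e_-$.
This is a rational $4$-form. It has type $(2,2)$ on every $P_b$, being a Weil
class [vG]. Contraction with $w$, followed by the duality given by $\Xi$, is
therefore a morphism of Hodge structures $\Psi:H_3(P_b,\Q)\to H_1(P_b,\Q)$,
again up to twist. We find
$$\Psi\Phi(l\otimes e_\pm)=\kappa\cdot l\otimes e_\mp$$
with a rational constant $\kappa\neq0$. The reflection
$e_+\leftrightarrow e_-$ preserves $A^*$. So $\kappa^{-1}(1-\sigma)\Psi\Phi$
is an isomorphism of integral Hodge structures from $H_1(F_b,\Z)$ modulo
torsion to $H_1(P_b,\Z)$.

Finally, $\Phi$ is injective, and $-1$ acts as $-1$ on $H_3(P_b,\Q)$. This
proves the second assertion. \qed

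In particular the surfaces $F_b$ have four moduli, and (E) applies to a
general one. The involution $-1$ acts trivially on $H^0(K_{F_b})$. So the
canonical map factors through it, and
$$F_b/\pm1\ \simeq\ X_{40}.$$

The smooth curves form a connected open subset $W^\circ\subset W$. The
automorphism $\sigma$ acts freely on a general $\Gamma_t$, hence on all of
them. By the proof of proposition \ref{smooth} the map $W^\circ\to\RR$ is
open. So the varieties $(P_b,\Xi)$ are Zariski-dense in the image of
$\cP_3[3]$.

For very general $b$ we have $\Aut(P_b,\Xi)=\{\pm\sigma^i\}$ by [vG], and
$\sigma$ acts trivially on $W_b$. So by lemmas \ref{deck} and \ref{abel} the
surface $(W_b^\circ/G)/\pm1$ is mapped bijectively onto the fibre of
$\cP_3[3]$ over $(P_b,\Xi)$. A general fibre is normal, because the moduli
space of covers is normal. So this bijection is an isomorphism. All our
constructions are algebraic over a moduli space of triples with level
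structure. Thus the conclusions spread from very general $b$ to a
Zariski-open set, and we arrive at:

\begin{theo}\label{three}
Let $(P,\Xi)$ be a general point in the image of $\cP_3[3]$. Then there is a
Schoen surface $F$ with Albanese variety $P$ such that the fibre of
$\cP_3[3]$ over $(P,\Xi)$ is isomorphic to a dense open subset of the
canonical image $X_{40}$ of $F$. In particular the fibre is irreducible and
of general type. A general Schoen surface arises in this way.
\end{theo}

\end{document}
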